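\documentclass{amsart}
\usepackage{amssymb}
\begin{document}
\newtheorem{thm1}{Theorem}[section]
\newtheorem{lem1}[thm1]{Lemma}
\newtheorem{def1}[thm1]{Definition}
\newtheorem{cor1}[thm1]{Corollary}
\newtheorem{prop1}[thm1]{Proposition}
\newtheorem{con1}[thm1]{Conjecture}

\title[A true circuit bound for Graver bases]{On a true circuit bound for the Graver bases of toric ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The true circuit conjecture of Sturmfels would have bounded the degrees of all Gr\"obner bases of a
projective toric variety by the degree of the variety, but it fails already in codimension three.
We study a corrected form of the conjecture, in which the index of a circuit is computed in a
spanning subconfiguration. We prove it for all toric ideals of codimension at most three.
Consequently the Graver basis, the universal Gr\"obner basis and the minimal generators of a
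projective toric variety of codimension three have degree at most the degree of the variety.
In arbitrary codimension we prove the corrected conjecture for all toric ideals of graphs, and for
the primitive binomials whose cone is a cone over a product of simplices.
\end{abstract}
\maketitle

\section{Introduction}

Every reduced Gr\"obner basis of a toric ideal, and every minimal system of binomial generators, is
part of one finite set, the Graver basis. A degree bound for this set is therefore a degree bound
for all of them.

Let $A=\{{\bf a}_1,\ldots,{\bf a}_m\}\subset\mathbb{Z}^n$ be a vector configuration of rank $d$ and
let
$$L=\{{\bf u}\in\mathbb{Z}^m \ | \ u_1{\bf a}_1+\cdots+u_m{\bf a}_m={\bf 0}\}$$
be its lattice of relations. The {\em toric ideal} $I_A\subset K[x_1,\ldots,x_m]$, where $K$ is any
field, is generated by the binomials ${\bf x}^{{\bf u}^+}-{\bf x}^{{\bf u}^-}$ with ${\bf u}\in L$.
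Its codimension is the rank $r=m-d$ of $L$. We identify each of these binomials with its vector
${\bf u}$. A nonzero ${\bf u}\in L$ is {\em primitive} if ${\bf 0}$ and ${\bf u}$ are the only vectors
${\bf z}\in L$ such that $z_i$ lies between $0$ and $u_i$ for every $i$. The primitive vectors form
the {\em Graver basis} $Gr_A$, and those of minimal support form the set $C_A$ of {\em circuits}.
The union $U_A$ of the reduced Gr\"obner bases is the {\em universal Gr\"obner basis}, and
$C_A\subset U_A\subset Gr_A$, see \cite{St}. When $I_A$ is homogeneous it defines a projective toric
variety, whose degree is the normalized volume ${\rm Vol}(A)$ of the convex hull of $A$.
The classical bound is due to B. Sturmfels \cite[Lemma 4.6]{St1}:

\begin{prop1}\label{classical} Let $I_A$ be a homogeneous toric ideal of codimension $r$. Every
circuit has degree at most ${\rm Vol}(A)$ and every element of $Gr_A$ has degree at most
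$r\cdot{\rm Vol}(A)$.
\end{prop1}

The problem is to remove the factor $r$. This would prove that $I_A$ is generated in degree at most
${\rm Vol}(A)$, which is the toric case of \cite[Conjecture 4.1]{St1} and would also follow from the
Eisenbud--Goto conjecture \cite{EG}. For arbitrary prime ideals both conjectures were disproved by
J. McCullough and I. Peeva \cite{MP}. For toric ideals they were proved in codimension two by
I. Peeva and B. Sturmfels \cite{PS}, and they are open in general, see also \cite{CH}.

Two attempts to remove the factor $r$ by comparison with the circuits have failed, and both fail in
codimension three. S. Ho\c{s}ten and R. Thomas found a primitive binomial whose degree exceeds that
of every circuit \cite[Example 4.7]{St1}. B. Sturmfels then multiplied the degree of a circuit by an
index and conjectured that these {\em true degrees} bound the degrees in $Gr_A$
\cite[Conjecture 4.8]{St1}. Ch. Tatakis and A. Thoma \cite{TT} disproved this with toric ideals of
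graphs, and later showed that no polynomial in the true degrees gives a bound \cite{TT2}.

In this article we compute the index of a circuit in a subconfiguration of rank $d$ that contains
it. The statement to be proved is then that $Gr_A$ lies in the convex hull of the vectors given by
Cramer's rule, see Conjecture \ref{conj}. In integer programming this is the weak Hilbert basis
conjecture of M. Henk, S. Kuhlmann and R. Weismantel \cite{HKW}. They proved it for simplicial cones
and for matrices with maximal minors of absolute value at most two, and P. Sissokho \cite{Si2}
proved it for $d=1$. S. Kuhlmann and L. Xu \cite{KX} recently disproved its strong form, in which
only vectors with the signs of ${\bf u}$ are allowed, and they record the weak form as open.

Section 2 contains the definitions and the precise statement. The main result is in Section 3, where
we prove the conjecture for every toric ideal of codimension at most three, in any number of
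variables. In Section 4 we prove it for two classes of unbounded codimension. One of them is the
class of all toric ideals of graphs, so the examples of \cite{TT} and \cite{TT2} satisfy the
corrected bound. Section 5 gives the degree bounds that follow, among them the toric case of
\cite[Conjecture 4.1]{St1} in codimension three. We do not settle either conjecture for arbitrary
toric ideals of codimension four or more.

\section{Circuits of toric ideals}

We identify the group $\mathbb{Z}A$ with $\mathbb{Z}^d$ and compute determinants there. For
$S\subset[m]=\{1,\ldots,m\}$ we write $A_S=\{{\bf a}_i \ | \ i\in S\}$. If
$S=\{i_0<\cdots<i_d\}$ has $d+1$ elements, then Cramer's rule gives the vector
$${\bf c}_S=\sum_{j=0}^{d}(-1)^j\det(A_{S\setminus i_j})\,{\bf e}_{i_j}\in L.$$
It is zero if $A_S$ has rank less than $d$. Otherwise $S$ contains the support of exactly one
circuit $C$, up to sign, and
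$${\bf c}_S=\pm[\mathbb{Z}A:\mathbb{Z}A_S]\cdot C,$$
since this index is the greatest common divisor of the maximal minors of $A_S$.

\begin{def1} The circuit polytope $P_A$ is the convex hull of the vectors $\pm{\bf c}_S$, where
$|S|=d+1$. If $I_A$ is homogeneous, the full degree of a circuit $C$ is the largest of the numbers
$[\mathbb{Z}A:\mathbb{Z}A_S]\cdot\deg(C)$, where $S$ contains the support of $C$, $|S|=d+1$ and $A_S$
has rank $d$.
\end{def1}

The true degree of a circuit $C$ with support $E$ is defined in \cite{St1} as
$[\mathbb{R}A_E\cap\mathbb{Z}A:\mathbb{Z}A_E]\cdot\deg(C)$. It is equal to the full degree when
$|E|=d+1$. For a circuit with smaller support the full degree may be larger.

\begin{con1}[see \cite{HKW,KX}]\label{conj} For every configuration $A$ we have $Gr_A\subset P_A$.
\end{con1}

The next lemma allows us to work on the support of a primitive vector.

\begin{lem1}\label{support} If $A'$ is a subconfiguration of $A$, then $P_{A'}\subset P_A$.
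\end{lem1}
\textbf{Proof.} Let $d'$ be the rank of $A'$. A nonzero vector given by Cramer's rule for $A'$ has
the form $[\mathbb{Z}A':\mathbb{Z}A_{S'}]\cdot C$, where $|S'|=d'+1$ and $C$ is a circuit. Form $S$
by adding to $S'$ the indices of $d-d'$ vectors of $A$ that are independent modulo $\mathbb{R}A'$.
Then $\mathbb{Z}A'\cap\mathbb{Z}A_S=\mathbb{Z}A_{S'}$, so $\mathbb{Z}A'/\mathbb{Z}A_{S'}$ is a subgroup
of $\mathbb{Z}A/\mathbb{Z}A_S$. Therefore the given vector lies on the segment from $-{\bf c}_S$ to
${\bf c}_S$. \hfill $\square$

\medskip
Passing to a subconfiguration does not increase the codimension. Replacing ${\bf a}_i$ by
$-{\bf a}_i$ changes the sign of the $i$-th coordinate in both $Gr_A$ and $P_A$. Thus, to prove that
a primitive vector ${\bf u}$ belongs to $P_A$, we may assume that
\begin{equation}\label{positive}
u_i\geq 1\quad\hbox{for every } i\in[m].
\end{equation}

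We will also need a description of ${\bf c}_S$ in terms of $L$. Let $b_i$ be the $i$-th coordinate,
regarded as a linear form on $L_{\mathbb{R}}=\mathbb{R}L$. For $r$ linear forms on $L_{\mathbb{R}}$ we
denote by $\det(\varphi_1,\ldots,\varphi_r)$ the determinant of their values on a basis of $L$. Up to
sign it does not depend on the basis. For $T\subset[m]$ we write $b_T$ for the list of the forms
$b_i$, $i\in T$.

\begin{lem1}\label{gale} Let $|S|=d+1$ and $T=[m]\setminus S$. Then
$|\varphi({\bf c}_S)|=|\det(\varphi,b_T)|$ for every linear form $\varphi$ on $L_{\mathbb{R}}$.
\end{lem1}
\textbf{Proof.} Define ${\bf c}\in L_{\mathbb{R}}$ by $\varphi({\bf c})=\det(\varphi,b_T)$ for all
$\varphi$. Its coordinates in $T$ are zero. For $i\in S$ the group
$\mathbb{Z}^m/(L+\mathbb{Z}^{S\setminus i})$ is isomorphic to $\mathbb{Z}A/\mathbb{Z}A_{S\setminus i}$,
and also to the quotient of $\mathbb{Z}^{T\cup i}$ by the projection of $L$. Hence
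$|\det(b_i,b_T)|=|\det(A_{S\setminus i})|$, both numbers being zero if the group is infinite. So the
coordinates of ${\bf c}$ and ${\bf c}_S$ have the same absolute values. If they are not all zero, then
the vectors of $L_{\mathbb{R}}$ supported in $S$ form a line. In either case
${\bf c}=\pm{\bf c}_S$. \hfill $\square$

\section{Graver bases in codimension three}

This section is devoted to the proof of Conjecture \ref{conj} for $r\leq3$. We argue by
contradiction in the lattice $L/\mathbb{Z}{\bf u}$, and we begin with the notation.

Let ${\bf u}$ be a primitive vector that satisfies (\ref{positive}), let $r\geq2$, and suppose that
${\bf u}\notin P_A$. Since $P_A$ is compact, convex and symmetric, there is a linear form $\beta$ on
$L_{\mathbb{R}}$ such that
$$\beta({\bf u})=1\quad\hbox{and}\quad|\beta({\bf c}_S)|<1\ \hbox{ for every } S.$$
Since ${\bf u}$ is primitive we have $L\cap\mathbb{R}{\bf u}=\mathbb{Z}{\bf u}$. The inequalities
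above define an open subset of the affine space of forms with $\beta({\bf u})=1$. By avoiding
countably many hyperplanes of that space we may assume that
$$\beta({\bf z})\notin\mathbb{Z}\quad\hbox{for every }{\bf z}\in L\setminus\mathbb{Z}{\bf u}.$$

The group $\Lambda=L/\mathbb{Z}{\bf u}$ is free of rank $r-1$. The forms
$$f_i=b_i-u_i\beta$$
vanish at ${\bf u}$, so they are forms on $\Lambda$. Lifts of a basis of $\Lambda$, together with
${\bf u}$, form a basis of $L$, and $\det(\beta,b_T)=\det(\beta,f_T)$. Therefore Lemma \ref{gale} gives
\begin{equation}\label{small}
\bigl|\det\bigl(f_{i_j}(w_k)\bigr)_{1\leq j,k\leq r-1}\bigr|<1
\end{equation}
for all indices $i_1,\ldots,i_{r-1}$ and every basis $w_1,\ldots,w_{r-1}$ of $\Lambda$.

Every nonzero $w\in\Lambda$ has a unique lift ${\bf z}(w)\in L$ such that the number
$t(w)=\beta({\bf z}(w))$ satisfies $0<t(w)<1$. Note that
$${\bf z}(-w)={\bf u}-{\bf z}(w),\qquad t(-w)=1-t(w).$$
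Since ${\bf u}$ is primitive, one of the vectors ${\bf z}(w)$, ${\bf z}(-w)$ has a negative
coordinate. In each pair $\{w,-w\}$ we choose, once and for all, one element $v$ and one index $i$
with $b_i({\bf z}(v))\leq-1$. We say that $v$ is {\em marked with index $i$}, and we put
$$g_v=-f_i,\qquad g_{-v}=f_i.$$
Then
\begin{equation}\label{large}
g_v(v)=g_{-v}(-v)=-b_i({\bf z}(v))+u_it(v)\geq 1+u_it(v)>1.
\end{equation}
In this way every nonzero $w\in\Lambda$ receives a form $g_w$ with $g_w(w)>1$ and $g_{-w}=-g_w$. Only
finitely many different forms occur.

Suppose now that $r=3$ and let $w,w'$ be a basis of $\Lambda$. By (\ref{small}) we have
\begin{equation}\label{pair}
g_w(w)\,g_{w'}(w')-g_w(w')\,g_{w'}(w)<1.
\end{equation}
The first product is greater than one. Thus $g_w(w')$ and $g_{w'}(w)$ are nonzero and have the same
sign.

\begin{def1} The basis $(w,w')$ is called obtuse if $g_w(w')$ and $g_{w'}(w)$ are negative.
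\end{def1}

Exactly one of the bases $(w,w')$, $(w,-w')$ is obtuse. The property is not affected if we
interchange the two vectors or change the signs of both. The next lemma is an analogue of the
existence of an obtuse superbase for a positive definite binary quadratic form, see \cite{Co}.

\begin{lem1}\label{superbase} In the situation above, with $r=3$, there are
$w_1,w_2,w_3\in\Lambda$ with $w_1+w_2+w_3=0$ such that any two of them form an obtuse basis.
\end{lem1}
\textbf{Proof.} Suppose not. If $(v,v')$ is an obtuse basis, then one of the bases $(v,-v-v')$,
$(-v-v',v')$ is not obtuse. So one of $(v,v+v')$, $(v+v',v')$ is obtuse. We obtain an infinite
sequence of obtuse bases $(v_k,v'_k)$, $k\geq0$, in which every step replaces one of the two vectors
by their sum. One of the two positions is replaced infinitely often, and by symmetry we may assume
that it is the second.

There is a form $g$ such that $g=g_{v_k}$ for infinitely many $k$. For these $k$ we have
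\begin{equation}\label{signs}
g(v_k)>1\quad\hbox{and}\quad g(v'_k)<0.
\end{equation}
If these inequalities hold for $(v,v+v')$ or for $(v+v',v')$, then they hold for $(v,v')$. Therefore
(\ref{signs}) holds for every $k$. But the number $g(v'_k)$ increases by more than one whenever the
second vector is replaced, and it does not change at the other steps. So it becomes positive, a
contradiction. \hfill $\square$

\medskip
We come to the main result. So far only the sizes of the numbers $g_w(w)$ have played a role. The
proof uses in addition that $f_i(w)+u_it(w)$ is an integer.

\begin{thm1}\label{main} Let $I_A$ be a toric ideal of codimension at most three. Then
$Gr_A\subset P_A$.
\end{thm1}
\textbf{Proof.} Let ${\bf u}\in Gr_A$. We may assume (\ref{positive}). If $r=1$, then
${\bf u}=\pm{\bf c}_{[m]}$. Let $r\geq2$, suppose that ${\bf u}\notin P_A$, and use the notation above.
If $r=2$, then (\ref{small}) and (\ref{large}) contradict each other for a generator of $\Lambda$.

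Let $r=3$ and take $w_1,w_2,w_3$ as in Lemma \ref{superbase}. Put ${\bf z}_k={\bf z}(w_k)$ and
$t_k=t(w_k)$. The sum ${\bf z}_1+{\bf z}_2+{\bf z}_3$ is an integer multiple of ${\bf u}$, so
$t_1+t_2+t_3$ is $1$ or $2$. Changing the signs of all three $w_k$ interchanges these two cases. After
renumbering we may therefore assume that
\begin{equation}\label{times}
t_1+t_2+t_3=1,\qquad t_1\geq t_2\geq t_3>0.
\end{equation}
For $j\neq k$ write
$$g_{w_k}(w_k)=1+\alpha_k,\qquad g_{w_k}(w_j)=-y_{kj}.$$
All the numbers $\alpha_k$ and $y_{kj}$ are positive. For $\{j,k,l\}=\{1,2,3\}$ the relation
$w_1+w_2+w_3=0$ and the inequality (\ref{pair}) become
\begin{equation}\label{sum}
y_{kj}+y_{kl}=1+\alpha_k,
\end{equation}
\begin{equation}\label{product}
(1+\alpha_k)(1+\alpha_j)-y_{kj}y_{jk}<1.
\end{equation}

We claim first that
\begin{equation}\label{window}
\alpha_k<y_{kj}<1\quad\hbox{for all } j\neq k.
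\end{equation}
Indeed, (\ref{product}) gives $y_{kj}y_{jk}>\alpha_k(1+\alpha_j)$, while (\ref{sum}) gives
$y_{jk}<1+\alpha_j$. Hence $y_{kj}>\alpha_k$. In the same way $y_{kl}>\alpha_k$, and then
$y_{kj}=1+\alpha_k-y_{kl}<1$.

We claim next that every $w_k$ is marked. Otherwise $-w_k$ is marked with some index $i$, and
$g_{w_k}=f_i$. Let $j\neq k$. By (\ref{large}) and (\ref{times}) we have
$\alpha_k\geq u_i(1-t_k)\geq u_it_j$. On the other hand $y_{kj}=u_it_j-b_i({\bf z}_j)$. By
(\ref{window}) the integer
$$-b_i({\bf z}_j)=y_{kj}-u_it_j$$
lies strictly between $0$ and $1$, which is impossible. So every $w_k$ is marked. From (\ref{large})
and (\ref{positive}) we get $\alpha_k\geq t_k$ for $k=1,2,3$.

Finally let $i$ be the index of $w_1$. Then $g_{w_1}=-f_i$ and
$$b_i({\bf z}_2)=y_{12}+u_it_2.$$
Here $0<y_{12}<1$ and $0<u_it_2\leq u_it_1\leq\alpha_1<1$, by (\ref{times}), (\ref{large}) and
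(\ref{window}). Hence the integer $b_i({\bf z}_2)$ is equal to $1$, and
$y_{12}=1-u_it_2\leq1-t_2$. Since $y_{21}<1$, we obtain
\begin{eqnarray*}
(1+\alpha_1)(1+\alpha_2)-y_{12}y_{21}&>&(1+t_1)(1+t_2)-(1-t_2)\\
&>&t_1+2t_2\ \geq\ t_1+t_2+t_3\ =\ 1.
\end{eqnarray*}
This contradicts (\ref{product}). We conclude that ${\bf u}\in P_A$. \hfill $\square$

\medskip
By Lemma \ref{support} the conclusion also holds in a toric ideal of any codimension, for every
primitive vector whose support $E$ satisfies $|E|\leq{\rm rank}(A_E)+3$.

\section{Graver bases in higher codimension}

We first consider toric ideals of graphs. For a finite simple graph $G$ let $A_G$ consist of the
vectors ${\bf e}_i+{\bf e}_j$, where $\{i,j\}$ is an edge, and write $I_G$ for $I_{A_G}$. An even closed
walk $w$ gives a vector ${\bf u}_w\in L$, the alternating sum of its edges, and every primitive vector
has this form, see \cite{Vi,RTT}. The primitive walks were described by E. Reyes, Ch. Tatakis and
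A. Thoma \cite{RTT}, see also \cite[Theorem 2.2]{TT}.

\begin{thm1}\label{walks} Let $w$ be a primitive walk and let ${\bf w}$ be its graph. Every block of
${\bf w}$ is either a cycle, whose edges $w$ uses once, or a cut edge, which $w$ uses twice with the
same sign. Every cut vertex lies in exactly two blocks. If one of them is a cycle, then the two edges
of this cycle at the cut vertex have the same sign.
\end{thm1}

An {\em end block} is a block that contains exactly one cut vertex. If ${\bf w}$ is not a cycle, then
it has at least two end blocks.

\begin{thm1}\label{graphs} Conjecture \ref{conj} holds for the toric ideal of every graph $G$. More
precisely, if the graph of a primitive walk $w$ has $\ell\geq2$ end blocks, then
${\bf u}_w\in \ell\,2^{1-\ell}P_{A_G}$.
\end{thm1}
\textbf{Proof.} If ${\bf w}$ is a cycle, then ${\bf u}_w$ is a circuit and belongs to $P_{A_G}$. Since
$\ell\,2^{1-\ell}\leq1$, it remains to prove the second statement. By Lemma \ref{support} we may
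assume that $G={\bf w}$.

An end block is not a cut edge, for the walk would use that edge twice in succession, with opposite
signs. So it is a cycle, which the walk traverses without interruption. By the last part of Theorem
\ref{walks} this cycle is odd. We can therefore write
$$w=(B_1,p_1,B_2,p_2,\ldots,B_\ell,p_\ell),$$
where $B_1,\ldots,B_\ell$ are the end blocks and $p_j$ is a walk, possibly empty, from $B_j$ to
$B_{j+1}$. The indices are taken modulo $\ell$.

By Theorem \ref{walks} the walk visits every cut vertex twice and every other vertex once. Between
its two visits to a cut vertex it covers one whole side of that vertex, and so it covers an end
block. It follows that $p_j$ is a path and meets the end blocks only at its endpoints. The closed
walk that consists of $B_j$, $p_j$, $B_{j+1}$ and the reverse of $p_j$ gives a circuit $C_j$, see
\cite[Proposition 4.2]{Vi}. We give its edges the signs that they have in $w$. In $C_j$ the edges of
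$B_j$ and $B_{j+1}$ are counted once and those of $p_j$ twice. Hence
$$2{\bf u}_w=C_1+\cdots+C_\ell.$$

The graph $B_j\cup p_j\cup B_{j+1}$ and the remaining $\ell-2$ end blocks are pairwise vertex
disjoint. Attach the other vertices of $G$ to these $\ell-1$ graphs one at a time, each by a single
edge. We get a spanning subgraph with $\ell-1$ components, none of them bipartite. Its edge set $S_j$
has one element more than the vertex set of $G$. The edges of a connected graph that is not bipartite
generate the lattice of integer vectors with even coordinate sum. Therefore $|S_j|=d+1$, the index of
$\mathbb{Z}A_{S_j}$ in $\mathbb{Z}A_G$ is $2^{\ell-1}/2$, and ${\bf c}_{S_j}=\pm2^{\ell-2}C_j$. Thus
$${\bf u}_w=2^{1-\ell}\sum_{j=1}^{\ell}\pm{\bf c}_{S_j},$$
and the result follows. \hfill $\square$

\medskip
The second class is defined by the shape of a cone. For ${\bf u}\in L$ let $\sigma({\bf u})$ be the
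cone of all ${\bf z}\in L_{\mathbb{R}}$ such that every nonzero coordinate of ${\bf z}$ has the sign of
the corresponding coordinate of ${\bf u}$. The next theorem contains the case of simplicial cones
\cite{HKW} and the case $d=1$ \cite{Si2}, where there are at most two factors. For $d=1$ the
inequality (\ref{count}) below is due to P. Sissokho \cite{Si1}, and the representation
(\ref{represent}) is the one used by S. Kuhlmann and L. Xu \cite{KX}.

\begin{thm1}\label{simplices} Let ${\bf u}\in Gr_A$. If $\sigma({\bf u})$ is the cone over a polytope
that is combinatorially a product of simplices, then ${\bf u}\in P_A$.
\end{thm1}
\textbf{Proof.} We may assume (\ref{positive}) and $r\geq2$. Then $\sigma=\sigma({\bf u})$ is a pointed
cone of dimension $r$. For each facet choose one index $i$ such that $b_i$ defines it. The set of
chosen indices is a disjoint union $F=F_0\cup\cdots\cup F_k$, with one class for each factor, and
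$|F|=r+k$. A {\em transversal} is a tuple $\tau=(i_0,\ldots,i_k)$ with $i_j\in F_j$. For each
transversal the $r-1$ forms $b_i$, $i\in F\setminus\tau$, are independent and vanish on an extreme ray
of $\sigma$, on which the forms $b_i$, $i\in\tau$, are positive. By Lemma \ref{gale} this ray is
spanned by a vector ${\bf c}^\tau=\pm{\bf c}_S$, where $S$ is the complement of $F\setminus\tau$ in
$[m]$.

The coordinates in $F$ embed $L$ in $\mathbb{Z}^F$. The group $\Gamma=\mathbb{Z}^F/L$ has rank $k$.
Let $v_i\in\Gamma$ be the image of ${\bf e}_i$. Normalize the determinant of $k$ elements of
$\Gamma\otimes\mathbb{R}$ so that, for independent elements of $\Gamma$, its absolute value is the
index of the subgroup that they generate. For $y=(y_0,\ldots,y_k)$ let $\delta_j(y)$ be $(-1)^j$ times
the determinant with $y_j$ omitted. Then $\sum_j\delta_j(y)y_j=0$ in $\Gamma\otimes\mathbb{R}$. Write
$\delta_j(\tau)$ for $\delta_j(v_{i_0},\ldots,v_{i_k})$. As in Lemma \ref{gale} we have
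$$|\delta_j(\tau)|=|\det(b_{i_j},b_{F\setminus\tau})|=b_{i_j}({\bf c}^\tau)>0.$$
The only real relations among $v_{i_0},\ldots,v_{i_k}$ are the multiples of ${\bf c}^\tau$. So the
numbers $\delta_j(\tau)$ have the same sign for a fixed $\tau$. Changing $i_j$ does not change
$\delta_j(\tau)$, so this sign does not depend on $\tau$, and we take it to be positive.

Suppose that each $y_j$ is a combination of the $v_i$, $i\in F_j$, with nonnegative coefficients that
are not all zero. By multilinearity all $\delta_j(y)$ are positive, so every relation among
$y_0,\ldots,y_k$ is a multiple of a positive one. This has the following consequence.

\smallskip
$(*)$ {\em Let ${\bf z}\in L$. If in each class $F_j$ the coordinates of ${\bf z}$ are all nonnegative
or all nonpositive, then ${\bf z}\in\sigma$ or $-{\bf z}\in\sigma$.}

\smallskip
\noindent To see this, take $y_j=\sum_{i\in F_j}|z_i|v_i$ for the classes on which ${\bf z}$ is not zero,
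and take any $v_i$, $i\in F_j$, for the others. Then ${\bf z}$ gives a relation among the $y_j$ with
coefficients in $\{0,1,-1\}$, and these coefficients must be equal.

Put $s_j=\sum_{i\in F_j}u_iv_i$ and $N_j=\sum_{i\in F_j}u_i$. Since $s_0+\cdots+s_k=0$, any $k$ of the
$s_j$ generate the same subgroup $H$ of $\Gamma$. Its index is $N=\delta_j(s_0,\ldots,s_k)$ for every
$j$. Expanding this determinant, we see that the two sides of
\begin{equation}\label{represent}
{\bf u}=\sum_{\tau}\frac{u_{i_0}\cdots u_{i_k}}{N}\,{\bf c}^\tau
\end{equation}
have the same coordinates in $F_j$ for every $j$, so they are equal. It remains to prove that the sum
of the coefficients is at most one, that is,
\begin{equation}\label{count}
N_0N_1\cdots N_k\leq N.
\end{equation}

For each $j$ write the vectors ${\bf e}_i$, $i\in F_j$, in a list of length $N_j$ in which ${\bf e}_i$
occurs $u_i$ times, and repeat the list periodically in both directions. Let
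$\gamma_j:\mathbb{Z}\to\mathbb{Z}^{F_j}$ be the function with $\gamma_j(0)={\bf 0}$ whose successive
differences are the terms of this list. Every coordinate of $\gamma_j$ is nondecreasing, and adding
$N_j$ to the argument adds the part of ${\bf u}$ in $F_j$ to the value.

Suppose that (\ref{count}) fails. Then there are two different tuples $(q_j)$, $(q'_j)$, with
$0\leq q_j,q'_j<N_j$, such that $\sum\gamma_j(q_j)$ and $\sum\gamma_j(q'_j)$ have the same image in
$\Gamma/H$. So for suitable integers $h_j$ the vector
$${\bf z}=\sum_{j=0}^{k}\bigl(\gamma_j(q'_j+h_jN_j)-\gamma_j(q_j)\bigr)$$
belongs to $L$. It is not in $\mathbb{Z}{\bf u}$, since its coordinate sum in some $F_j$ is not
divisible by $N_j$. For every integer $h$ the vector ${\bf z}-h{\bf u}$ has the same form, so by $(*)$
it lies in $\sigma$ or in $-\sigma$. Let $h$ be the largest integer with ${\bf z}-h{\bf u}\in\sigma$;
it exists by (\ref{positive}). Then ${\bf u}$ is the sum of the two nonzero vectors ${\bf z}-h{\bf u}$
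and $(h+1){\bf u}-{\bf z}$ of $L\cap\sigma$. This is impossible, since ${\bf u}$ is primitive.
\hfill $\square$

\section{Degree Bounds}

Let $I_A$ be homogeneous. The degree of the binomial of a vector ${\bf u}\in L$ is
$\frac12\sum|u_i|$, which is a convex function of ${\bf u}$. So on $P_A$ it attains its maximum at one
of the vectors $\pm{\bf c}_S$. If ${\bf c}_S\neq{\bf 0}$, then the simplices
${\rm conv}(A_{S\setminus i})$, where $i$ runs over the positive coordinates of ${\bf c}_S$, form one of
the two triangulations of $A_S$. Hence the degree of ${\bf c}_S$ is the volume of ${\rm conv}(A_S)$,
normalized with respect to $\mathbb{Z}A$, and this is at most ${\rm Vol}(A)$. Theorem \ref{main} now
removes the factor $r$ from Proposition \ref{classical} for $r\leq3$.

\begin{thm1}\label{degree} Let $I_A$ be a homogeneous toric ideal of codimension at most three. The
degree of any element of the Graver basis is at most the largest full degree of a circuit, and
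therefore at most ${\rm Vol}(A)$. The same bounds hold in any codimension for the primitive binomials
of Theorems \ref{graphs} and \ref{simplices}.
\end{thm1}

\begin{cor1} The ideal of a projective toric variety of codimension three is generated by binomials
of degree at most the degree of the variety. Every reduced Gr\"obner basis of the ideal satisfies the
same bound.
\end{cor1}

For Gr\"obner bases the bound is attained. The rational normal curve of degree four has codimension
three, and the circuit $x_2^4-x_1^3x_5$ belongs to its universal Gr\"obner basis.

If any $d$ vectors of $A$ are independent, then every circuit has $d+1$ elements in its support and
its true degree is equal to its full degree. In this case the conjecture holds in its original form.

\begin{cor1} Let $I_A$ be a homogeneous toric ideal of codimension at most three such that any $d$
vectors of $A$ are linearly independent. Then the degree of any element of $Gr_A$ is at most the
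largest true degree of a circuit.
\end{cor1}

Theorem \ref{main} does not require homogeneity and it bounds every norm, not only the degree. For
the maximum norm it gives the following statement, which is proved in \cite{KX} for matrices with two
rows.

\begin{cor1} Let $M$ be an integer matrix of rank $d$ with $d$ rows and at most $d+3$ columns. Then
every coordinate of an element of the Graver basis of $M$ is bounded in absolute value by the largest
absolute value of a $d\times d$ minor of $M$.
\end{cor1}

We end by returning to the known counterexamples. The example of S. Ho\c{s}ten and R. Thomas
\cite[Example 4.7]{St1} is the Lawrence lifting of the matrix
$$\left(\begin{array}{rrrrr}1&3&4&6&0\\0&0&0&-5&1\end{array}\right).$$
It has codimension three and a primitive binomial of degree $16$. The circuit $(0,0,3,-2,-10)$ has
degree $15$ in the lifting, and its full degree is $30$.

The graph of \cite[Section 4]{TT} has a central cycle of length $s\geq3$ and an odd cycle of length
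$l$ at each vertex of it. Its toric ideal has codimension $s$ and a primitive binomial of degree
$s(l+1)/2$, which exceeds the true degrees of the circuits. Two neighbouring odd cycles and the edge
between them form a circuit of degree $l+1$. The true degree does not take the other $s-2$ odd cycles
into account. As in the proof of Theorem \ref{graphs}, each of them doubles the index, so the full
degree of this circuit is at least $2^{s-2}(l+1)$, which is larger than $s(l+1)/2$.

\end{document}
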